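\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\OF}{\mathbf{OF}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Open filters without measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof in ZFC that every finite distributive lattice is order isomorphic to the poset $\OF(X)$ of free open filters on a scattered Hausdorff space $X$. This contains the theorems of Bardyla, \v{S}upina and Zdomskyy on finite chains and on finite products of finite chains, and removes the measurable cardinals from the second one. We also remove CH from their theorem that $(\w+1,\geq)$ can be represented in this way.
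\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our topological terminology is that of~\cite{Eng}. All spaces are Hausdorff and all filters are proper. A natural number is regarded as the set of its predecessors. For a set $I$, the space $\beta(I)$ consists of the ultrafilters on $I$, and the points of $I$ are identified with the principal ones. Its basic clopen sets are $\la A\ra=\{u\in\beta(I):A\in u\}$, where $A\subseteq I$. A space is {\em scattered} if each of its nonempty subspaces has an isolated point. In such a space the isolated points form a dense set. A point $x$ is a {\em limit} of an ultrafilter $u$ on a subset of a space if every neighborhood of $x$ contains a member of $u$.

A filter $\F$ on a space $X$ is said to be
\begin{itemize}
\item {\em open} if it is generated by open sets;
\item {\em free} if each point of $X$ has a neighborhood which misses a member of $\F$.
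\end{itemize}
We write $\OF(X)$ for the set of free open filters on $X$, ordered by inclusion. The space $X$ is {\em H-closed} when this set is empty. An {\em H-extension} of $X$ is an H-closed space in which $X$ is dense. H-extensions are counted up to homeomorphisms which are the identity on $X$.

Answering a question of Pelant, Simon and Vaughan~\cite{PSV}, Mooney~\cite{M} found a space with exactly one free open filter. He asked whether the number of H-extensions of a space can be three, four, or another non-Bell number, and whether a space can have just two H-extensions, each adding one point \cite[Questions 6.8 and 6.9]{M}. Both questions were settled in~\cite{BSZ} by the first part of the following theorem (see Theorems 4.8 and 5.6 and Corollary 4.14 there).

\begin{theorem}[Bardyla, \v{S}upina, Zdomskyy]\label{old}
Let $n,m_0,\ldots,m_n$ be positive integers.
\begin{enumerate}
\item There is a scattered space $X$ such that $\OF(X)$ is a chain with $n$ elements.
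\item If there are $n$ measurable cardinals, then $\OF(X)\cong\prod_{i=0}^n m_i$ for some space $X$.
\item If CH holds, then $\OF(X)\cong(\w+1,\geq)$ for some scattered space $X$.
\end{enumerate}
\end{theorem}

The same authors asked which finite lattices have the form $\OF(X)$, and whether a nonlinear one can be obtained in ZFC \cite[Problems 3.10 and 5.9]{BSZ}. We show that the finite lattices of this form are exactly the distributive ones. One argument thus gives parts (1) and (2), with scattered spaces and without large cardinals.

In~\cite{BSZ} a chain is obtained from discrete sets $D_0,D_1,\ldots\subseteq\beta(\w)$, each lying in the closure of the previous one. For a product of chains, several such spaces are multiplied, and measurable cardinals serve to make a product of ultrafilters an ultrafilter. Our observation is that a single finite sequence $D_0,D_1,\ldots$ suffices for any finite order. We index the sets by the elements of a poset and declare their unions over down-sets to be open. This changes the open filters but not the closures of subsets of $\w$, and only those closures matter for the rest of the construction.

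The other ingredients are known. Construction~\ref{cons} is a variant of Mooney's doubling, which is used in \cite[Proposition 4.2]{BSZ}. The variant is verified directly and needs no theory of H-closed spaces. Nested discrete subsets of $\beta(\w)$ go back to Frol\'{\i}k~\cite{Fro}, and Lemma~\ref{finite} is a form of \cite[Theorem 4.7]{BSZ}. No result of~\cite{BSZ} or~\cite{M} is assumed in our proofs.

The plan is as follows. In Section~\ref{s2} we describe the doubling. In Section~\ref{s3} we prove the main result, Theorem~\ref{main}, and deduce the answers to Mooney's questions. Section~\ref{s4}, which is not needed for the main result, proves part (3) of Theorem~\ref{old} in ZFC.

\section{Spaces with a unique free open ultrafilter}\label{s2}

The following construction gives a limit to every ultrafilter on the set of isolated points except a prescribed one.

\begin{construction}\label{cons}
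Let $Z$ be a scattered space, $I$ its set of isolated points, and $p$ an ultrafilter on $I$ with no limit in $Z$. Let $R$ be the set of all other ultrafilters on $I$ with no limit in $Z$. Take a new point $u'$ for each $u\in\beta(I)$, and write $A'=\{a':a\in A\}$ for $A\subseteq I$. Put
$$X(Z,p)=Z\cup\{u':u\in\beta(I)\}.$$
Here $Z$ is an open subspace, and the basic neighborhoods of $u'$ are the sets
$$\{u'\}\cup A'\cup A\quad\text{if }u\in R,\qquad\qquad \{u'\}\cup A'\quad\text{if }u\notin R,$$
where $A\in u$. These sets are open, because all points of $I\cup I'$ are isolated.
\end{construction}

\begin{proposition}\label{double}
The space $X=X(Z,p)$ is Hausdorff and scattered. An open filter $\F$ on $X$ is free if and only if $\cl_Z(A)\in\F$ for all $A\in p$.
\end{proposition}

\begin{proof}
Distinct points $u',v'$ are separated using disjoint members of $u$ and $v$. If $u\notin R$, then the basic neighborhoods of $u'$ miss $Z$. If $u\in R$ and $z\in Z$, then $z$ has an open neighborhood $V\subseteq Z$ with $I\setminus V\in u$, and the corresponding neighborhood of $u'$ misses $V$. So $X$ is Hausdorff. It is scattered because $Z\cup I'$ is open and scattered and has a discrete complement.

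($\Leftarrow$) A point $z\in Z$ has an open neighborhood $V\subseteq Z$ with $I\setminus V\in p$, and $V$ misses $\cl_Z(I\setminus V)\in\F$. If $u\notin R$, then the basic neighborhoods of $u'$ miss $Z=\cl_Z(I)\in\F$. If $u\in R$, take $A\in p\setminus u$. The neighborhood of $u'$ given by $I\setminus A$ misses $\cl_Z(A)\in\F$.

($\Rightarrow$) Every ultrafilter on $I\cup I'$ other than $p$ has a limit in $X$. Indeed, the copy on $I'$ of any $u\in\beta(I)$ has the limit $u'$, and an ultrafilter $u\neq p$ on $I$ has either a limit in $Z$ or the limit $u'$.

Let $A\in p$. If every member of $\F$ met $(I\cup I')\setminus A$, then the trace of $\F$ on this set would extend to an ultrafilter other than $p$. Each neighborhood of its limit would meet each member of $\F$, contrary to freeness. Hence there is an open $G\in\F$ with $G\cap(I\cup I')\subseteq A$. All neighborhoods of the new points meet $I'$, so $G\subseteq Z$. Since $I$ is dense in $Z$, we get $G\subseteq\cl_Z(G\cap I)\subseteq\cl_Z(A)$.
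\end{proof}

\section{Finite lattices of free open filters}\label{s3}

Given sets $D_i$, $i\in N$, and $S\subseteq N$, we write $D(S)=\bigcup_{i\in S}D_i$. A bar denotes closure in $\beta(\w)$. The case $N=\w$ of the next definition will be needed only in Section~\ref{s4}.

\begin{definition}\label{ladder}
Let $0<N\leq\w$. A {\em ladder of length $N$} consists of pairwise disjoint discrete sets $D_i\subseteq\beta(\w)$, $i\in N$, with $D_0=\w$, and a point $p\in\beta(\w)\setminus D(N)$ such that
\begin{itemize}
\item[(L1)] $D_j\cup\{p\}\subseteq\overline{D_i}$ whenever $i\leq j<N$;
\item[(L2)] for each $W\subseteq D(N)$ there are $A\in p$ and $S\subseteq N$ with $W\cap\la A\ra=D(S)\cap\la A\ra$.
\end{itemize}
\end{definition}

\begin{lemma}\label{finite}
There are ladders of every finite length $N>0$.
\end{lemma}

\begin{proof}
Partition $\w$ into infinite sets $C_k$, $k\in\w$, and choose nonprincipal ultrafilters $e(k)\ni C_k$. Extend $e$ to a continuous map $e:\beta(\w)\to\beta(\w)\setminus\w$. For each $B\subseteq\w$ it sends $\la B\ra$ into $\la\bigcup_{k\in B}C_k\ra$, so it is injective. By compactness, $e$ and its iterates $e^i$ are embeddings.

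Put $D_i=e^i[\w]$ and $p=e^N(0)$. The sets $D_i$ are discrete, and for $i<j$ we have
$$e^j[\beta(\w)]\subseteq e^i[\beta(\w)\setminus\w]=\overline{D_i}\setminus D_i.$$
This gives (L1) and shows that the sets $D_i$, $i\in N$, and $\{p\}$ are pairwise disjoint.

Disjoint subsets of $\w$ have disjoint closures, and so the same holds for subsets of $D_i$. Given $W$, we can therefore choose $A_i\in p$ such that $\la A_i\ra$ misses $D_i\cap W$ or $D_i\setminus W$. Then $A=\bigcap_{i\in N}A_i$ and $S=\{i\in N:D_i\cap\la A\ra\subseteq W\}$ satisfy (L2).
\end{proof}

A subset $S$ of a poset is a {\em down-set} if $i\preceq j\in S$ implies $i\in S$.

\begin{proposition}\label{key}
Suppose that there is a ladder of length $N$. Let $\preceq$ be a partial order on $N$ with least element $0$ such that $i\preceq j$ implies $i\leq j$. Let $\SSS$ be the family of its nonempty down-sets, and assume that $\SSS$ has no infinite strictly decreasing sequence, as is the case for finite $N$. Then $\OF(X)\cong(\SSS,\supseteq)$ for some scattered space $X$.
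\end{proposition}

\begin{proof}
Give $Z=D(N)$ the topology with the base
$$\{D(S)\cap\la B\ra:S\in\SSS,\ B\subseteq\w\}.$$
It refines the topology inherited from $\beta(\w)$. Hence $Z$ is Hausdorff and the ultrafilter $p$ has no limit in $Z$. The sets $D_j$ are discrete and the sets $D_0\cup\dots\cup D_j$ are open, so $Z$ is scattered. The basic set $D(S)\cap\la B\ra$ meets $\w$ exactly in $B$. It follows that $\cl_Z(A)=Z\cap\la A\ra$ for all $A\subseteq\w$, and that $\w$ is the set of isolated points of $Z$.

Let $X=X(Z,p)$. By Proposition~\ref{double}, $\OF(X)$ consists of the open filters on $X$ which contain $Z\cap\la A\ra$ for all $A\in p$. In particular, for each $S\in\SSS$ the sets $D(S)\cap\la A\ra$, $A\in p$, generate a filter $\F_S\in\OF(X)$. By (L1), each of these sets meets $D_i$ for all $i\in S$. Therefore $\F_T\subseteq\F_S$ if and only if $T\supseteq S$. It remains to show that every $\F\in\OF(X)$ is one of the filters $\F_S$.

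The family $\{S\in\SSS:D(S)\in\F\}$ contains $N$ and is closed under finite intersections. By the assumption on $\SSS$, it has a least element $S$. Clearly, $\F_S\subseteq\F$. For the converse, let $W\in\F$ be an open subset of $Z$; such sets generate $\F$. By (L2), there are $A\in p$ and $T\subseteq N$ with
$$W\cap\la A\ra=D(T)\cap\la A\ra.$$
This set is open and belongs to $\F$, so $T\neq\emptyset$ and $D(T)\in\F$.

We claim that $T$ is a down-set. Let $i\preceq j\in T$. By (L1), there is a point $x\in D_j\cap\la A\ra$. It has a basic neighborhood $D(T_1)\cap\la B\ra\subseteq D(T)$. Since $j\in T_1\in\SSS$, we have $i\in T_1$. Since $x\in\overline{D_i}$, the set $\la B\ra$ meets $D_i$. Thus $D(T)$ meets $D_i$, that is, $i\in T$.

The choice of $S$ now gives $S\subseteq T$. Hence $W\supseteq D(S)\cap\la A\ra$, and $W\in\F_S$.
\end{proof}

We use Birkhoff's theorem~\cite{Bir}: every finite distributive lattice is isomorphic to the family of all down-sets of a finite poset, ordered by inclusion.

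\begin{theorem}\label{main}
For every finite distributive lattice $L$ there is a scattered space $X$ with $\OF(X)\cong L$. Conversely, if $\OF(X)$ is a lattice, then it is distributive.
\end{theorem}

\begin{proof}
Represent the dual of $L$ by the down-sets of a finite poset, and add a new least element to this poset. Then $L$ is isomorphic to the family of nonempty down-sets of the enlarged poset, ordered by $\supseteq$. Number its elements $0,\ldots,N-1$ along a linear extension, and apply Lemma~\ref{finite} and Proposition~\ref{key}.

The converse is part of \cite[Theorem 3.8]{BSZ} and can be seen as follows. The intersection of two free open filters is free and open. So is the filter they generate, provided that they have an upper bound. Thus a lattice $\OF(X)$ is a sublattice of the distributive lattice of all filters on the set $X$, with the improper one adjoined.
\end{proof}

\begin{remark}
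Parts (1) and (2) of Theorem~\ref{old} do not even need Birkhoff's theorem. For (1), apply Proposition~\ref{key} to the usual order on $n$. For (2), place mutually incomparable chains of sizes $m_0-1,\ldots,m_n-1$ above a least element. A nonempty down-set is determined by how many points it omits from each chain, so $(\SSS,\supseteq)\cong\prod_{i=0}^nm_i$.
\end{remark}

As in \cite[Remark 4.9]{BSZ}, the answers to Mooney's questions follow.

\begin{corollary}
For each positive integer $n$ there is a scattered space with exactly $n$ H-extensions, each of which adds one point.
\end{corollary}

\begin{proof}
Let $X$ be scattered with $\OF(X)$ an $n$-element chain, and let $X$ be dense in a space $Y$. The neighborhoods of each point of $Y\setminus X$ trace a free open filter on $X$. Two distinct points would give filters with disjoint members, so $|Y\setminus X|\leq1$. As $X$ is not H-closed, each H-extension adds exactly one point, and it is determined by the filter of this point.

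Conversely, each $\F\in\OF(X)$ gives a Hausdorff space $X\cup\{\F\}$, in which the sets $F\cup\{\F\}$, $F\in\F$, are the neighborhoods of the new point. This space is H-closed, since a free open filter on it would let us add a second point in the same way.
\end{proof}

\section{An infinite chain of free open filters}\label{s4}

To obtain $(\w+1,\geq)$ we need a ladder of length $\w$. The next theorem is close to a theorem of Bukovsk\'y and Butkovi\v{c}ov\'a~\cite{BB}, who constructed in ZFC an ultrafilter whose predecessors in the Rudin--Frol\'{\i}k order form a descending sequence. As in their work, the method is Kunen's recursion with independent sets~\cite{Kun}. We give a direct proof of the form we need. It uses the classical fact that a countably infinite set has an independent family of $\mathfrak c$ subsets (see~\cite{Kun}).

\begin{theorem}\label{infinite}
There is a ladder of length $\w$.
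\end{theorem}

\begin{proof}
Take pairwise disjoint countably infinite sets $D_n$, $n\in\w$, with $D_0=\w$, and let $D$ be their union. We call these sets {\em levels}. They will be placed in $\beta(\w)$ at the end. Partition each $D_n$ into infinite sets $C_x$, $x\in D_{n+1}$, and regard the points of $C_x$ as the children of $x$. Let $K_x$ consist of $x$ and all its descendants.

By taking an independent family on each $C_x$, we obtain sets $G_\alpha\subseteq D$, $\alpha<\mathfrak c$, with the following property. Call a {\em cell} any finite intersection of sets $G_\alpha$ or $D\setminus G_\alpha$ with distinct indices $\alpha$. Then every cell has infinite intersection with every $C_x$.

We recursively enlarge filters $\F_x$ on the sets $C_x$, a family $\PP$ of subsets of $D$, and a set of {\em used} indices. At any moment, call $U\subseteq D$ {\em coherent} if for all $x\in D\setminus D_0$,
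$$x\in U\ \Rightarrow\ C_x\cap U\in\F_x\qquad\text{and}\qquad x\notin U\ \Rightarrow\ C_x\setminus U\in\F_x.$$
The coherent sets form an algebra, and they stay coherent when the filters grow. A coherent set which meets $D_{n+1}$ also meets $D_n$. We maintain two conditions:
\begin{itemize}
\item[(a)] each member of each $\F_x$ meets each cell which has no used index;
\item[(b)] $\PP$ is closed under finite intersections, and its members are coherent and meet all levels.
\end{itemize}
We start with the cofinite filters, $\PP=\{D\}$ and no used indices. At limit stages we take unions.

For any $B\subseteq C_x$, one of the sets $B$ and $C_x\setminus B$ can be added to $\F_x$ at the cost of finitely many indices. Indeed, if adding $B$ violates (a), then $F\cap G\cap B=\emptyset$ for some $F\in\F_x$ and some cell $G$ with no used index. Declare the indices of $G$ used. For any $F_1\in\F_x$ and any cell $G'$ whose indices are still unused, the set $F\cap F_1\cap G\cap G'$ is nonempty and lies in $C_x\setminus B$. So $C_x\setminus B$ can be added.

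List the subsets $W$ of $D$ in order type $\mathfrak c$ and treat each of them in three steps. Each $W$ costs countably many indices, so an unused index is always available.

\smallskip
{\em Step 1.} For each $n$ we produce a coherent set $U_n$ with $U_n\cap D_n=W\cap D_n$. On the levels up to $D_n$, let $U_n$ be the union of the sets $K_x$, $x\in W\cap D_n$. Suppose that $U_n$ is defined on $D_m$, where $m\geq n$. For each $x\in D_{m+1}$ add $C_x\cap U_n$ or $C_x\setminus U_n$ to $\F_x$, and put $x$ into $U_n$ exactly in the first case.

\smallskip
{\em Step 2.} For $n=0,1,\ldots$ add $U_n$ or $D\setminus U_n$ to $\PP$, together with its intersections with the members of $\PP$. One of the two choices preserves (b). Otherwise, for some $V,V'\in\PP$ each of the coherent sets $V\cap U_n$ and $V'\setminus U_n$ would miss all sufficiently high levels, and then so would $V\cap V'$. Taking finite intersections, we obtain $V_0\supseteq V_1\supseteq\dots$ in $\PP$ such that each $V_n\cap D_n$ is contained in $W$ or disjoint from $W$.

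\smallskip
{\em Step 3.} Choose an unused $\alpha$ and put
$$U=G_\alpha\cap\bigcup_{n\in\w}(V_n\cap D_n).$$
Given $V\in\PP$ and $n\in\w$, pick $x\in V\cap V_n\cap D_{n+1}$. By (a), the set $C_x\cap V\cap V_n\in\F_x$ meets $G_\alpha$. Thus $U\cap V$ meets all levels.

Now declare $\alpha$ used. Add $C_x\cap G_\alpha$ to $\F_x$ if $x\in U$, and add $C_x\setminus G_\alpha$ if $x\notin U$. This preserves (a) and makes $U$ coherent. Indeed, if $x\in U\cap D_{n+1}$, then $x\in V_{n+1}\subseteq V_n$, so $C_x\cap U=C_x\cap G_\alpha\cap V_n\in\F_x$. If $x\notin U$, then $C_x\setminus U\supseteq C_x\setminus G_\alpha\in\F_x$. Add $U$ and its intersections with the members of $\PP$ to $\PP$.

\smallskip
Let $\A$ be the algebra of coherent sets at the end of the recursion. The map $V\mapsto V\cap\w$ is an isomorphism from $\A$ onto the power set of $\w$: it is onto by Step 1, and it is injective because nonempty coherent sets meet $D_0$. Thus each $x\in D$ determines an ultrafilter $\{V\cap\w:x\in V\in\A\}$, which is the principal one at $x$ if $x\in\w$.

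The sets $K_x$ are coherent, since the filters contain the cofinite sets. Moreover, $x$ is the only point of $K_x$ on its own level or above. Hence distinct points determine distinct ultrafilters, and we may regard $D$ as a subspace of $\beta(\w)$ in which the levels are discrete. Then $V=D\cap\la V\cap\w\ra$ for all $V\in\A$. So $\A$ is a base of $D$, which gives $D_j\subseteq\overline{D_i}$ for $i\leq j$.

By (b) and Step 2 for $n=0$, the sets $V\cap\w$, $V\in\PP$, generate an ultrafilter $p$ on $\w$. By (b), $p$ lies in the closure of every level. No point $x\in D$ does, as its neighborhood $K_x$ misses the next level. So $p\notin D$ and (L1) holds. Finally, given $W\subseteq D$, take the set $U$ from Step 3. Each $U\cap D_n$ is contained in $W$ or disjoint from $W$. Therefore $A=U\cap\w$ and $S=\{n:U\cap D_n\subseteq W\}$ satisfy (L2).
\end{proof}

The nonempty down-sets of $(\w,\leq)$ are well ordered by inclusion in type $\w+1$. Thus Proposition~\ref{key} and Theorem~\ref{infinite} give part (3) of Theorem~\ref{old} without CH.

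\begin{corollary}
In ZFC there is a scattered space $X$ with $\OF(X)\cong(\w+1,\geq)$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BSZ} S.~Bardyla, J.~\v{S}upina, L.~Zdomskyy, {\em Open filters and measurable cardinals}, arXiv:2301.08704.

\bibitem{Bir} G.~Birkhoff, {\em Rings of sets}, Duke Math. J. {\bf 3} (1937), 443--454.

\bibitem{BB} L.~Bukovsk\'y, E.~Butkovi\v{c}ov\'a, {\em Ultrafilter with $\aleph_0$ predecessors in Rudin--Frol\'{\i}k order}, Comment. Math. Univ. Carolin. {\bf 22} (1981), 429--447.

\bibitem{Eng} R.~Engelking, {\em General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Fro} Z.~Frol\'{\i}k, {\em Sums of ultrafilters}, Bull. Amer. Math. Soc. {\bf 73} (1967), 87--91.

\bibitem{Kun} K.~Kunen, {\em Ultrafilters and independent sets}, Trans. Amer. Math. Soc. {\bf 172} (1972), 299--306.

\bibitem{M} D.~D.~Mooney, {\em Spaces with unique Hausdorff extensions}, Topology Appl. {\bf 61} (1995), 241--256.

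\bibitem{PSV} J.~Pelant, P.~Simon, J.~E.~Vaughan, {\em The smallest number of free prime closed filters}, Fund. Math. {\bf 131} (1988), 215--221.

\end{thebibliography}

\end{document}
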